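# Traveling and rotating spot clusters in the 2-D Gray-Scott model

Claude

*Autonomous unpublished manuscript*

## Abstract

I prove that the Gray-Scott system on the whole plane has exponentially localized patterns that travel at constant nonzero speed, and others that rotate rigidly. For every diffusion ratio $1<\sigma\le2$ there are infinitely many of each kind, with arbitrarily many spots, on an open set of parameters $(F,k)$. More generally, at any parameter values, a single spot with an oscillating tail and no neutral modes except translations generates such patterns. They are asymptotically stable whenever that spot is linearly stable. The motion comes from a three-body force, and I show that cubic autocatalysis prevents this force from vanishing identically. The stability of the single spot seen in Munafo's simulations is not proved here.

## 1 Introduction

Munafo [1] found by simulation that the planar Gray-Scott model with $\sigma=D_u/D_v=2$ supports stable localized patterns that move or rotate, notably at $(F,k)=(0.06,0.0609)$. He attributed their cohesion to the alternating "halos" around each spot and asked for an analytical basis for this idea. Existing theorems give stationary spots at large $\sigma$ [2] and, with computer assistance, stationary patterns on the plane and their spectra [3, 4]. I know of no earlier proof that the planar model has a localized traveling or rotating wave. The theory of weakly interacting spots [5, 6] explains cohesion. Its leading forces between identical resting spots are equal and opposite, however, so they do not explain motion.

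The equations are
$$
u_t=D_u\Delta u-uv^2+F(1-u),\qquad v_t=D_v\Delta v+uv^2-(F+k)v,\qquad x\in\mathbb R^2. \tag{1}
$$
Put $K=F+k$, and let $(u_*,v_*)$ be the "blue" homogeneous state, the one with the largest $v$. I assume
$$
v_*^2>k,\qquad (F+v_*^2-\sigma K)^2<4\sigma K(v_*^2-F). \tag{H}
$$
This says that the blue state is linearly stable and that stationary tails oscillate. At Munafo's parameters $v_*\approx0.2878$, and the inequalities read $0.083>0.061$ and $0.010<0.022$.

## 2 Methods

Scale length so that the diffusion matrix is $D=\operatorname{diag}(\sigma,1)$. Then $w=(u-u_*,v-v_*)$ solves $w_t=L_0w+N(w)$, where $L_0=D\Delta+J$ and
$$
J=\begin{pmatrix}-F-v_*^2&-2K\\ v_*^2&K\end{pmatrix},\qquad N(w)=q(w)\binom{-1}{1},\qquad q=u_*w_2^2+2v_*w_1w_2+w_1w_2^2 .
$$
I work in the space $C_0$ of continuous functions vanishing at infinity, with the supremum norm. Dot products are bilinear, even for complex vectors. I write $\xi^2=\xi\cdot\xi$, $\langle y,z\rangle=\int y\cdot z$ and $\hat E(\xi)=\int e^{\xi\cdot x}E\,dx$.

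By (H), $-D^{-1}J$ has eigenvalues $\kappa^2,\bar\kappa^2$, where $\kappa=\alpha+i\beta$ and $\alpha,\beta>0$. Until Section 6, the indices $\lambda,\mu,\nu$ range over $\{\kappa,\bar\kappa\}$, and conjugate indices label conjugate quantities. Choose right and left null vectors $p_\mu,p^*_\mu$ of $\mu^2D+J$ with $p^*_\mu\cdot Dp_\mu=1$. The kernel of $-L_0^{-1}$ is
$$
G=\sum_\mu g_\mu\,p_\mu p_\mu^{*T},\qquad g_\mu=\frac{\mathrm K_0(\mu|x|)}{2\pi},\qquad \hat g_\mu(\xi)=\frac1{\mu^2-\xi^2}.
$$
Let $\Theta>0$ satisfy $|\nabla\log\Theta|\le\alpha'<\alpha$. For bounded $z$ and $\eta$ small in terms of $\alpha'$, iteration gives
$$
|z|\le|G|*(\eta|z|+\Theta)\quad\Longrightarrow\quad|z|\le C\Theta. \tag{2}
$$

A *spot* is a nonzero radial steady state $S\in C_0$. Put $V=N'(S)$ and $L=L_0+V$. The spot is *hyperbolic* if the spectrum of $L$ meets the imaginary axis only at $0$, with algebraic multiplicity two. It is *stable* if, in addition, there is no spectrum in the open right half-plane.

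For a hyperbolic spot let $\psi$ be the pair of adjoint null vectors dual to $\nabla S$, so that $\langle\psi,z\rangle\in\mathbb R^2$. By symmetry $\psi$ is the gradient of a radial function. Put
$$
\Pi z=\langle\psi,z\rangle\cdot\nabla S,\qquad A=L-\Pi .
$$
Then $A$ has no spectrum on the imaginary axis.

**Lemma 1.** *There are nonzero $a_\mu,b_\mu$ such that $S$ and $\psi$ differ from*
$$
S^\infty=\sum_\mu a_\mu g_\mu p_\mu,\qquad \psi^\infty=\sum_\mu b_\mu\nabla g_\mu\,p^*_\mu
$$
*by $O(e^{-1.9\alpha|x|})$ at infinity. For every unit vector $n$,*
$$
-\langle\psi,Ve^{\mu n\cdot x}p_\mu\rangle=\mu b_\mu n. \tag{3}
$$

*Proof.* We have $S=G*N(S)$ and $\psi=G^T*(V^T\psi)$. By (2) both decay at every rate below $\alpha$, so both sources are $O(e^{-1.9\alpha|x|})$. For radial $E$ of this size,
$$
g_\mu*E=g_\mu(x)\int_{|y|<|x|}\mathrm I_0(\mu|y|)E+\mathrm I_0(\mu|x|)\int_{|y|>|x|}g_\mu E=\hat E(\mu n)\,g_\mu+O(e^{-1.9\alpha|x|}),
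$$
and likewise for the gradient. Apply this to $E=p_\mu^*\cdot N(S)$, and to the $E$ with $\nabla E=p_\mu\cdot V^T\psi$. This gives the expansions and (3).

The radial profiles of $S$ and $\psi$, multiplied by $\sqrt r$, solve second-order linear systems with coefficients constant up to $O(r^{-2})$ and distinct exponents $\pm\kappa,\pm\bar\kappa$. By Levinson's theorem [7, Ch. 3, Thm. 8.1], each system has a basis of solutions asymptotic to the four exponential solutions. No nonzero solution is therefore $o(e^{-\alpha r})$, so $a_\mu b_\mu\neq0$. ∎

By elliptic estimates, $S$, $\psi$ and their derivatives are $O((1+|x|)^{-1/2}e^{-\alpha|x|})$. Put $\varepsilon(\ell)=\ell^{-1/2}e^{-\alpha\ell}$. If $\ell\to\infty$ with $(8\pi\kappa)^{-1/2}e^{-i\beta\ell}\to\omega_\kappa$, then
$$
\frac{S(x-\ell n)}{\varepsilon(\ell)}\to h:=\sum_\mu a_\mu\omega_\mu e^{\mu n\cdot x}p_\mu,\qquad
\frac{\psi(x-\ell n)}{\varepsilon(\ell)}\to n\,h^*,\quad h^*:=\sum_\mu\mu b_\mu\omega_\mu e^{\mu n\cdot x}p^*_\mu. \tag{4}
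$$
Both quotients are bounded by $C(1+|x|)^{1/2}e^{\alpha n\cdot x}$.

Call $\ell$ a *binding length* if $\kappa a_\kappa b_\kappa(8\pi\kappa)^{-1/2}e^{-i\beta\ell}$ is a positive multiple of $i$. These lengths are spaced $2\pi/\beta$ apart. From now on $\omega_\kappa$ has the value belonging to them.

Given centers $X=(X_j)$, a subscript $j$ on $S,\psi,V,\Pi$ means translation to $X_j$. Put $B_j=V_j-\Pi_j$ and $A_X=L_0+\sum_jB_j$.

**Lemma 2.** *Let a fixed number of centers $X_j(t)$, $t\in\mathbb R$, move slowly enough and stay far enough apart. For bounded $y$, the equation $z_t=A_{X(t)}z+y$ has a unique bounded mild solution $z=\mathcal G_Xy$. The operator $\mathcal G_X$ is uniformly bounded, also with time weights $e^{-\gamma|t|}$ and $e^{\gamma t}$ for a fixed small $\gamma>0$. If $S$ is stable, solutions with $y=0$ decay forward in time like $Ce^{-\gamma t}$.*

*Proof.* For one center, the moving frame gives $z_t=Az+\dot X_j\cdot\nabla z+y$. The sectorial operator $A$ has an exponential dichotomy, and its Green operator gains one derivative [8]. A Neumann series absorbs $\dot X_j\cdot\nabla$. Thus $I-\mathcal GB_j$ is uniformly invertible, where $\mathcal G=(\partial_t-L_0)^{-1}$.

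Since the blue state is stable, the kernel $\mathcal K_t$ of $e^{tL_0}$ satisfies $\int|\mathcal K_t|e^{c|x|}dx\le Ce^{-ct}$ for some $c>0$. So $B_i\mathcal GB_j$, $i\ne j$, is exponentially small in the separation. Hence $I-\sum_j\mathcal GB_j$ is a small perturbation of the invertible operator $\prod_j(I-\mathcal GB_j)$.

If $S$ is stable, all these inverses are causal. Cutting off a homogeneous solution near its initial time and using the weight $e^{\gamma t}$ gives the decay. ∎

## 3 Principal Findings

A rigidly moving solution is called *asymptotically stable* if every solution starting close to it in $C_0$ stays close to its Euclidean orbit and converges exponentially to one translated and rotated copy of it.

**Theorem 1.** *Let $\sigma,F,k$ satisfy (H), and suppose (1) has a hyperbolic spot. Then (1) has*

- *infinitely many exponentially localized $m$-spot rotating waves with nonzero angular velocity, for every $m\ge3$;*
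- *infinitely many exponentially localized $m$-spot traveling waves with nonzero speed, for $m=3$ and every even $m\ge4$.*

*If the spot is stable, all these waves are asymptotically stable.*

**Theorem 2.** *For every $\sigma\in(1,2]$ there is a nonempty open set of positive $(F,k)$ on which (H) holds and a hyperbolic spot exists. On this set the waves of Theorem 1 exist unconditionally, with $u,v>0$.*

The shapes and velocities of the waves can be specified. A *frame* consists of points $Y_0,\dots,Y_{m-1}$ and $2m-3$ pairs of them, called bonds, with these properties:

1. The gradients of the bond lengths are linearly independent. Every bond is shorter than $2$ and shorter than every unbonded distance.
2. $Y_0=0$, $Y_1=n_1$ and $Y_2=|Y_2|n_2$ with $|Y_2|\ge1$. Here $n_{1,2}=(\cos\frac\theta2,\pm\sin\frac\theta2)$ and $2\pi/3<\theta<\pi$. All three sides of this triangle are bonds.
3. Each $Y_j$, $j\ge3$, is at distance at least $|Y_1-Y_2|$ from all other points.

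Let $h_j,h_j^*$ be the waves (4) with $n=n_j$. Put $H_j=h_j-A^{-1}(Vh_j)$ and $\mathbf e=(1,0)$. Define the *three-body force* $\Gamma$ by
$$
\Gamma(\theta)\,\mathbf e=-\langle\psi,N''(S)[H_1,H_2]\rangle-n_1\langle h_1^*,VH_2\rangle-n_2\langle h_2^*,VH_1\rangle. \tag{5}
$$
The right side is parallel to $\mathbf e$ by reflection symmetry. Its convergence is checked in Section 5.

**Theorem 3.** *Assume (H) and let $S$ be a hyperbolic spot.*

**(a)** *For every frame and all large $d$, there is an exponentially localized solution moving by a one-parameter group of rigid motions. It equals $\sum_jS(x-X_j(t))+o(1)$ uniformly as $d\to\infty$, with $X_j(0)=dY_j+O(1)$. It is asymptotically stable if $S$ is stable.*

**(b)** *Let $\varepsilon_j=\varepsilon(|X_j-X_0|)$ for $j=1,2$, and let $\bar y$ be the second coordinate of the centroid of the frame. The angular velocity $\Omega$ and the initial velocity $\mathbf c$ of the centroid $\bar X$ satisfy*
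$$
m\,\mathbf c=\varepsilon_1\varepsilon_2\big(\Gamma(\theta)\mathbf e+o(1)\big),\qquad
\Omega\sum_j|X_j-\bar X|^2=\varepsilon_1\varepsilon_2\,d\,\big(\Gamma(\theta)\bar y+o(1)\big). \tag{6}
$$
*If the frame is symmetric in the first axis, then $\Omega=0$ exactly.*

**(c)** *$\Gamma$ is real analytic on $(2\pi/3,\pi)$ and is not identically zero.*

*Proof of Theorem 1 from Theorem 3.* By (c), choose $\theta<5\pi/6$ with $\Gamma(\theta)\ne0$. Take $|Y_2|$ close to $1$. The triangle alone is then a frame.

For $m\ge4$, erect an equilateral triangle $Y_1Y_2Y_3$ on the side opposite $Y_0$. Continue it to a straight strip of equilateral triangles along the line $Y_1Y_2$. Each new vertex brings two nonparallel bonds, which preserves independence. Since $\cos(\theta+\pi/3)<\cos\theta$, the law of cosines gives $|Y_3|>|Y_1-Y_2|$. The other new vertices are also farther than $|Y_1-Y_2|$ from $Y_0$. So this is a frame.

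With $|Y_2|=1$ it can be made symmetric for $m=3$ and for even $m$, which gives traveling waves. For rotating waves we need $\bar y\ne0$. For $m\ge5$, take $|Y_2|=1$ and extend the strip on one side only. For $m=3$ and $m=4$, take $|Y_2|>1$. Then $m\bar y/(1-|Y_2|)$ equals $\sin\frac\theta2$ and $\frac12(3\sin\frac\theta2-\sqrt3\cos\frac\theta2)$ respectively, and both are positive. Letting $d\to\infty$ gives infinitely many distinct waves. ∎

## 4 Stability and motion of multi-spot patterns

This section proves Theorem 3(a) and (b).

**Two spots.** Let $\ell=|X_i-X_j|$ be large and $\varepsilon=\varepsilon(\ell)$. Then $\||S_i||S_j|\|\le C\varepsilon$. Lemma 2 with fixed centers and the contraction principle give a unique small solution $\Phi_{ij}$ of
$$
-L_0\Phi_{ij}=N(S_i+S_j+\Phi_{ij})-N(S_i)-N(S_j)-(\Pi_i+\Pi_j)\Phi_{ij}. \tag{7}
$$
It is $O(\varepsilon)$, as are its first two derivatives in the centers. The right side of (7) is bounded by
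$$
C\big(|S_i||S_j|+\varepsilon e^{-\alpha|x-X_i|}+\varepsilon e^{-\alpha|x-X_j|}+\varepsilon|\Phi_{ij}|\big). \tag{8}
$$
Let $s_{ij}(x)$ be the length of the shortest network joining $X_i$, $X_j$ and $x$. It is 1-Lipschitz, and the first three terms of (8) are at most $Ce^{-\alpha s_{ij}}$. Applying (2) to (7) and to its derivative gives
$$
|\Phi_{ij}|+|\partial_X\Phi_{ij}|\le C_{\alpha'}e^{-\alpha's_{ij}(x)}\qquad\text{for every }\alpha'<\alpha. \tag{9}
$$

By uniqueness and symmetry, $-\langle\psi_i,\Phi_{ij}\rangle=f(\ell)n$ for a scalar function $f$, where $n$ points from $X_i$ to $X_j$. These pair forces are exactly equal and opposite.

Put $X_i=0$ and let $\ell\to\infty$ as in (4). The functions $\Phi_{ij}/\varepsilon$ are bounded in $C^1$. Any local limit $\phi$ is a bounded solution of $A\phi=-Vh$. It lies in $C_0$, because $\phi=G*(Vh+(V-\Pi)\phi)$. Hence
$$
\Phi_{ij}/\varepsilon\to-A^{-1}(Vh)\ \text{ locally uniformly},\qquad f(\ell)n/\varepsilon\to-\langle\psi,Vh\rangle. \tag{10}
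$$
By (3), as $\ell\to\infty$ through binding lengths,
$$
f(\ell+t)/\varepsilon(\ell)\to2|\kappa a_\kappa b_\kappa\omega_\kappa|\,e^{-\alpha t}\sin\beta t. \tag{11}
$$
The convergence is locally $C^1$ in $t$, since $f''=O(\varepsilon)$.

**The residual.** For each bond, round $d$ times its length up to the next binding length. Let $\mathcal O$ consist of the configurations near the rigid images of $dY$ whose bond lengths are within a small fixed $t_0$ of these values. By property 1, the bond lengths $\ell=(\ell_i)$ are coordinates on $\mathcal O$ modulo rigid motions. Number them so that
$$
\ell_1=|X_1-X_0|,\qquad\ell_2=|X_2-X_0|,\qquad\ell_3=|X_1-X_2|,
$$
and write $\varepsilon_i=\varepsilon(\ell_i)$.

Set $U_X=\sum_jS_j+\Phi_X$, where $\Phi_X=\sum_{i<j}\Phi_{ij}$. Let $P_j(X)$ be the sum of all pair forces on $X_j$. By (7),
$$
L_0U_X+N(U_X)=R_X-\sum_jP_j\cdot\nabla S_j ,
$$
where $R_X$ is the sum of those monomials of $N(U_X)$ that involve at least three indices.

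Assign the *length* $|x-X_i|$ to a factor $S_i$, and $s_{ij}(x)$ to a factor $\Phi_{ij}$. The lengths in a monomial add up to at least the length of the shortest network on any three of its centers.

For $X_0,X_1,X_2$ that network has length $\ell_1+\ell_2$, since $\theta>2\pi/3$. For any other triple it has length at least half the perimeter, hence at least $\ell_3+\ell_1/2-O(1)$. This exceeds $\ell_1+\ell_2$ by a fixed multiple of $d$, because $\ell_3^2>\ell_1^2+\ell_1\ell_2+\ell_2^2$.

Fix $\alpha_0<\alpha$ such that $2\alpha_0/\alpha$ exceeds every bond of the frame and $3\alpha_0>\alpha(1+|Y_2|)$. Put $\delta=e^{-2\alpha_0d}$. Then
$$
\|R_X\|+\|\partial_XR_X\|\le C\delta,\qquad\delta=o(\min_i\varepsilon_i),\qquad e^{-\alpha_0d}\delta=o(\varepsilon_1\varepsilon_2). \tag{12}
$$

**An invariant manifold.** Substitution shows that $w=U_X+z$ solves the full equation if
$$
\dot X_j=P_j(X)-\langle\psi_j,z\rangle,\qquad z_t=A_Xz+T(X,z), \tag{13}
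$$
where
$$
T=R_X+N(U_X+z)-N(U_X)-\sum_jV_jz-\partial_X\Phi_X\cdot\dot X .
$$
Multiply the right side of the $X$ equation by a cutoff in the bond lengths. The cutoff is $1$ on the inner half of $\mathcal O$ and $0$ near its boundary. For $\|z\|\le C_1\delta$ we have $\|T\|\le(C+o(1))\delta$, with $C$ independent of $C_1$. The Lipschitz constants of $T$ are $O(\delta)$ in $X$ and $O(\varepsilon_1)$ in $z$.

Fix $X^0\in\mathcal O$. Given a continuous $z$ with $\sup_{t\in\mathbb R}\|z\|\le C_1\delta$, solve the $X$ equation with $X(0)=X^0$, and map $z$ to $\mathcal G_XT(X,z)$. For large $C_1$ this map preserves the bound.

Write $|\cdot|_\gamma$ for the supremum with weight $e^{-\gamma|t|}$. Gronwall's inequality gives
$$
|X-X'|_\gamma\le C\big(|X^0-X'^0|+|z-z'|_\gamma\big).
$$
Also $\mathcal G_X-\mathcal G_{X'}=\mathcal G_X(A_X-A_{X'})\mathcal G_{X'}$. So the map contracts $|\cdot|_\gamma$ by a factor $O(\varepsilon_1)$ and is $O(\delta)$-Lipschitz in $X^0$.

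Let $Z(X^0)$ be its fixed point evaluated at $t=0$. Both $Z$ and its Lipschitz constant are $O(\delta)$. By uniqueness, the graph $z=Z(X)$ is invariant and respects rigid motions and the symmetries of the frame.

**The equilibrium shape.** On the graph, where the cutoff is $1$, the bond lengths obey a closed equation
$$
\dot\ell=-M(\ell)\big(f(\ell)-r(\ell)\big). \tag{14}
$$
Here $f$ acts componentwise. The Gram matrix $M$ of the gradients $\nabla_X\ell_i$ is uniformly positive definite. The term $r$ comes from $Z$ and from unbonded pairs. By (12) and property 1, it and its Lipschitz constant are $o(\min_i\varepsilon_i)$.

By (11), $f'(\ell_i)\ge c\varepsilon_i$ on $\mathcal O$. So $\ell=f^{-1}(r(\ell))$ has a unique solution $\ell^*$, within $o(1)$ of the chosen binding lengths, and
$$
|f(\ell_i^*)|=o(\varepsilon_3)\quad\text{for all }i. \tag{15}
$$
The map $f-r$ is strongly monotone. Hence $(\ell-\ell^*)\cdot M(\ell^*)^{-1}(\ell-\ell^*)$ decays exponentially along solutions of (14) near $\ell^*$.

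At $\ell^*$ the vector $\dot X$ is an infinitesimal rigid motion. By equivariance, $w=U_X+Z(X)$ moves by the group that it generates. For a symmetric frame $\ell^*$ is symmetric by uniqueness, so $\Omega=0$.

Finally, $w=\mathcal GN(w)$, and $w$ is small outside a disc around $\bar X(t)$. The iteration behind (2), applied with the kernel $\mathcal K_t$, gives exponential decay in $|x-\bar X(t)|$.

**Stability.** Suppose $S$ is stable. Any nearby initial state can be written as $U_X+z$ with $X$ of shape $\ell^*$ and $\|z-Z(X)\|=\eta$ small. Compare the resulting solution of (13) with the solution $(X',z')$ on the graph that starts at the same $X$.

On a fixed interval $[0,t_1]$ we have $|X-X'|\le C\sup\|z-z'\|$. The difference $z-z'$ solves the equation of Lemma 2 with forcing $O(\varepsilon_1)(\|z-z'\|+|X-X'|)$. Taking $t_1$ large, and then $d$ large, gives
$$
\|z(t_1)-Z(X(t_1))\|\le(Ce^{-\gamma t_1}+o(1))\eta\le\eta/2 .
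$$
So the distance to the graph decays exponentially. Equation (14) then holds with a small, exponentially decaying forcing. Thus $\ell$ stays near $\ell^*$, where the cutoff is $1$, and converges to it exponentially.

The rigid velocity in body coordinates also converges exponentially. The adjoint action of a one-parameter group of planar motions grows at most linearly, so the accumulated translation and rotation errors converge too. Since $U_X+Z(X)$ is Lipschitz in $X$, part (a) follows.

**The velocity.** The vector $(P_j)$ is orthogonal to all infinitesimal rigid motions. At $\ell^*$, equation (13) therefore gives $|\dot X|\le C\delta$, and so $\frac d{dt}\langle\psi_j,Z(X)\rangle=O(\delta^2)$. Pair the $z$ equation with $\psi_j$, and use $\langle\psi,Az\rangle=-\langle\psi,z\rangle$ and (12). This yields
$$
\dot X_j=P_j-\langle\psi_j,R_X\rangle+o(\varepsilon_1\varepsilon_2). \tag{16}
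$$

The total length of any monomial of $R_X$ is Lipschitz in $x$ and at least $\ell_1+\ell_2$. By (9), with $\alpha'$ close to $\alpha$, its pairing with $\psi_j$ is $o(\varepsilon_1\varepsilon_2)$ unless its total length at $x=X_j$ is $\ell_1+\ell_2+o(d)$. This discards everything for $j\ge3$, and every monomial with an index above $2$. The remaining lengths are:

| | $S_0$ | $S_1$ | $S_2$ | $\Phi_{01}$ | $\Phi_{02}$ | $\Phi_{12}$ |
|---|---|---|---|---|---|---|
| at $X_0$ | $0$ | $\ell_1$ | $\ell_2$ | $\ell_1$ | $\ell_2$ | $\ell_1+\ell_2$ |
| at $X_2$ | $\ell_2$ | $\ell_3$ | $0$ | $\ell_1+\ell_2$ | $\ell_2$ | $\ell_3$ |

Thus, up to $o(\varepsilon_1\varepsilon_2)$,
$$
\begin{aligned}
\langle\psi_0,R_X\rangle&=\langle\psi_0,\ N''(S_0)[S_1+\Phi_{01},S_2+\Phi_{02}]-N''(0)[S_1,S_2]+V_0\Phi_{12}\rangle,\\
\langle\psi_2,R_X\rangle&=\langle\psi_2,V_2\Phi_{01}\rangle.
\end{aligned}\tag{17}
$$
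Here and below, the same statements hold with $1$ and $2$ exchanged.

Put $X_0=0$ and, for the estimates, let $n_j$ be the actual directions $X_j/\ell_j$. They converge to those of the frame, and $|n_1+n_2|<1$. We have $|S_0||S_1|\le C\varepsilon_1e^{-\alpha(|x|-n_1\cdot x)}$ and $n_2\cdot X_1<0$. Hence (8) and (2) give
$$
|\Phi_{01}|\le C\varepsilon_1\min(1,e^{-\alpha n_2\cdot x/2}).
$$
With the bounds after (4), this supplies integrable majorants for $\psi_0(S_1+\Phi_{01})(S_2+\Phi_{02})$ and $\psi_2S_0(S_1+\Phi_{01})$, term by term, after division by $\varepsilon_1\varepsilon_2$.

Now write $\langle\psi_0,V_0\Phi_{12}\rangle=\langle\psi_0,-L_0\Phi_{12}\rangle$ and use (7). Terms containing $\Phi_{12}$ contribute $O(\varepsilon_3e^{-\alpha'\ell_1})$. Terms cubic in $S_1,S_2$ contribute $o(\varepsilon_1\varepsilon_2)$ by dominated convergence. What remains cancels the $N''(0)$ term in (17).

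Treat $\langle\psi_2,V_2\Phi_{01}\rangle$ in the same way. By (15), the $\Pi$ terms contribute $O(\varepsilon_3e^{-\alpha'\ell_2})$. Monomials without $S_0$ contribute $O(\varepsilon_1e^{-\alpha'\ell_3})$. All these errors are $o(\varepsilon_1\varepsilon_2)$. By (4), (10) and dominated convergence,
$$
\frac{\langle\psi_0,R_X\rangle}{\varepsilon_1\varepsilon_2}\to\langle\psi,N''(S)[H_1,H_2]\rangle,\qquad
\frac{\langle\psi_2,R_X\rangle}{\varepsilon_1\varepsilon_2}\to n_2\langle h_2^*,VH_1\rangle .
$$

Sum (16) over $j$, and take its moment about $\bar X$. The pair forces drop out of both sums. The three limiting forces act along lines through $X_0$ and add up to $\Gamma\mathbf e$. This is (6), and (b) is proved.

## 5 Variation of the force with $\theta$

The core of the spot is unknown, so $\Gamma$ cannot be evaluated. I prove Theorem 3(c) by continuing $\Gamma$ to a complex angle at which it has a pole. The residue depends only on the tails.

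**The path.** Rescale length so that $|\kappa|=1$. Define $\vartheta$ and $\theta_*$ by
$$
\cos\vartheta=\bar\kappa^2/2,\qquad0<\operatorname{Re}\vartheta<\pi,\qquad\theta_*=\pi-\vartheta .
$$
Then $\operatorname{Im}\vartheta\neq0$. From $\cos^2\operatorname{Re}\vartheta+\sinh^2\operatorname{Im}\vartheta=1/4$ we get $\pi/3<\operatorname{Re}\vartheta<2\pi/3$. Also
$$
\cosh\operatorname{Im}\vartheta=\frac{|2+\bar\kappa^2|+|2-\bar\kappa^2|}4=\frac{\sqrt{1+8\alpha^2}+\sqrt{9-8\alpha^2}}4\le1+\tfrac23\alpha^2 .
$$
For $|\operatorname{Im}\theta|\le|\operatorname{Im}\vartheta|$ it follows that
$$
|\operatorname{Re}(\mu n_j)|^2=\alpha^2+\sinh^2(\tfrac12\operatorname{Im}\theta)\le\tfrac43\alpha^2 .
$$
So $|\operatorname{Re}(\mu n_j)|<1.2\alpha$ on a slightly wider open strip $\Sigma$.

Start at a real angle just below $\pi$, and move $\cos\theta$ along a straight segment to $\cos\theta_*$. The cosine maps horizontal strips centered on the real axis onto filled ellipses, so $\theta$ stays in $\Sigma$. Make small detours around the finitely many singular points met below.

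Put $\xi_1=\mu n_1$, $\xi_2=\nu n_2$ and $\xi=\xi_1+\xi_2$. Two facts are needed.

(i) If $\mu\neq\nu$, then $\xi^2=\kappa^2+\bar\kappa^2+2\cos\theta$ runs from a negative number to $\kappa^2$. Apart from the detours it stays in the convex set $\{z:|\operatorname{Re}\sqrt z|\le\alpha\}$.

(ii) If $\mu=\nu$, then at $\theta_*$ the number $\xi^2$ equals $2\kappa^2-1$ or $2\bar\kappa^2-\bar\kappa^4$. It is not real and has modulus in $(1,3)$. So it differs from $0$, from $\kappa^2$ and $\bar\kappa^2$, and from every $(\lambda\pm\lambda')^2$.

Call a term *regular* if it continues along the path and is holomorphic at $\theta_*$.

**Splitting the force.** Write $H_j=h_j+\phi_j'+\phi_j''$, where
$$
\phi_j'=G*(Vh_j),\qquad\phi_j''=-A^{-1}(V-\Pi)\phi_j'=G*\big[(V-\Pi)(\phi_j'+\phi_j'')\big].
$$
The three parts are holomorphic in $\theta\in\Sigma$. They are bounded by multiples of $e^{1.2\alpha|x|}$, $e^{0.2\alpha|x|}$ and $e^{-0.8\alpha|x|}$ respectively. Terms of (5) containing a $\phi''$, or two factors $\phi'$, converge on all of $\Sigma$ and are regular. The others are linear combinations of
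$$
\hat E(\xi)\qquad\text{and}\qquad\iint e^{\xi_1\cdot y}E_1(y)\,g_{\lambda_0}(x-y)\,E_2(x)e^{\xi_2\cdot x}\,dx\,dy. \tag{18}
$$
Each $E,E_1,E_2$ is a component of $S$, $\psi$, $S\otimes S$ or $\psi\otimes S$, and $\psi$ occurs at most once.

The single integrals converge if $|\operatorname{Re}\xi|<\alpha$. The double integrals converge if some $l_0\in\mathbb R^2$ satisfies
$$
|l_0|<\alpha,\qquad|\operatorname{Re}\xi_1-l_0|<\alpha,\qquad|\operatorname{Re}\xi_2+l_0|<\alpha. \tag{19}
$$
Both conditions hold near any real $\theta\in(2\pi/3,\pi)$, with $l_0=\alpha(n_1-n_2)/4$. So $\Gamma$ is well defined and analytic there.

**Single integrals.** I use the classical Bessel integral
$$
\mathcal B(\xi):=\widehat{g_\lambda g_{\lambda'}}(\xi)=\frac{t}{4\pi\lambda\lambda'\sinh t},\qquad\cosh t=\frac{\lambda^2+\lambda'^2-\xi^2}{2\lambda\lambda'} .
$$
Transforming the divergence of $g_\lambda\nabla g_{\lambda'}-g_{\lambda'}\nabla g_\lambda$ gives
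$$
\widehat{g_\lambda\nabla g_{\lambda'}}(\xi)=\xi\,\frac{(\lambda^2-\lambda'^2-\xi^2)\mathcal B(\xi)+\text{const}}{2\xi^2}.
$$
Call these two expressions *pair integrals*. They continue along any path on which $\xi^2$ avoids $0$ and $(\lambda\pm\lambda')^2$. So for $\mu=\nu$ they are regular, by (ii).

Next, suppose $E$ is a radial function or the gradient of one, is locally integrable, and is $O(e^{-1.9\alpha|x|})$. Its transform is an integral against $\mathrm I_0$ or $\mathrm I_1$ and is holomorphic for $|\operatorname{Re}\sqrt{\xi^2}|<1.9\alpha$. For $\mu\ne\nu$ it is regular, by (i). This covers the pair integrals and the transforms of $S-S^\infty$ and $\psi-\psi^\infty$.

In $S\otimes S$ or $\psi\otimes S$, replacing the factors by their tails makes an error $O(e^{-2.9\alpha|x|})$. The transform of this error is holomorphic on $\Sigma$. So the transforms of these products are regular in both cases. For $\mu=\nu$, the identities $\hat S=\hat G\,\widehat{N(S)}$ and $\hat\psi=\hat G^T\widehat{V^T\psi}$, with (ii), show that $\hat S$ and $\hat\psi$ are regular too.

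Among the single integrals, only $\widehat{S^\infty}$ and $\widehat{\psi^\infty}$ with $\mu\ne\nu$ can therefore be singular at $\theta_*$.

**Double integrals.** If one of $E_1,E_2$ is $O(e^{-1.9\alpha|x|})$, the integral converges on $\Sigma$. So both may be replaced by tails. By Fourier transformation, what remains has the form
$$
\int_{l_0+i\mathbb R^2}\frac{\mathcal N(l)\,dl}{\mathcal D_0\mathcal D_1\mathcal D_2},
$$
with $\mathcal N$ affine and
$$
\mathcal D_0=\lambda_0^2-l^2,\qquad\mathcal D_1=\lambda_1^2-(\xi_1-l)^2,\qquad\mathcal D_2=\lambda_2^2-(\xi_2+l)^2 .
$$

I reduce this by the method of Källén and Toll [9]. When $\sin\theta\neq0$, the differences $\mathcal D_1-\mathcal D_0$ and $\mathcal D_2-\mathcal D_0$ are affine coordinates, vanishing together at one point $l_*$. Suppose $\mathcal D_0(l_*)\ne0$. Expanding $\mathcal N-\mathcal N(l_*)\mathcal D_0/\mathcal D_0(l_*)$ in these coordinates gives $\mathcal N=\sum_i\mathcal N_i\mathcal D_i$ with each $\mathcal N_i$ affine.

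The integral becomes a combination of pair integrals at $\xi_1$, $\xi_2$ and $\xi$, with coefficients rational in $e^{i\theta/2}$. Those at $\xi_j$ are entire in $\theta$, since $\xi_j^2$ is constant. So the integral is regular provided the $\mathcal D_i$ have no common zero at $\theta_*$.

Suppose $l=\lambda_0(\cos t,\sin t)$ is a common zero. Then
$$
\cos\left(t-\tfrac{\theta_*}2\right)=\frac{\mu^2+\lambda_0^2-\lambda_1^2}{2\mu\lambda_0},\qquad
\cos\left(\pi-t-\tfrac{\theta_*}2\right)=\frac{\nu^2+\lambda_0^2-\lambda_2^2}{2\nu\lambda_0}.
$$
The two angles add up to $\vartheta$. Modulo $2\pi$, the first lies in
$$
\mathcal S=\{\pm\tfrac\pi3,\ \pm(\pi-2\vartheta),\ \pm(\pi-2\bar\vartheta)\}\ \text{ if }\mu=\lambda_0,\qquad
\mathcal S'=\{\pm\vartheta,\ \pm\bar\vartheta\}\ \text{ if }\mu\neq\lambda_0 .
$$
The same holds for the second with $\nu$ in place of $\mu$.

If $\mu=\nu$, both angles lie in the same set. The imaginary part of their sum is then an even multiple of $\operatorname{Im}\vartheta$, which is impossible.

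If $\mu\neq\nu$, an element of $\mathcal S$ must be congruent to $0$, $2\operatorname{Re}\vartheta$, $2\vartheta$ or $2i\operatorname{Im}\vartheta$. Compare imaginary parts, and then real parts, using $2\pi/3<2\operatorname{Re}\vartheta<4\pi/3$. The only possibility is $\operatorname{Re}\vartheta=\pi/2$, that is, $\alpha=\beta$.

In that last case the integral converges absolutely along the whole path. Indeed, $\operatorname{Re}\theta\ge\pi/2$ on the segment. For $\mu\ne\nu$, the vectors $\operatorname{Re}\xi_1$ and $\operatorname{Re}\xi_2$ are the images of $n_1(\operatorname{Re}\theta)$ and $n_2(\operatorname{Re}\theta)$ under one rotation and dilation. So $0$, $\operatorname{Re}\xi_1$ and $-\operatorname{Re}\xi_2$ form an isosceles triangle with apex angle at most $\pi/2$. Its circumradius is below $1.2\alpha/\sqrt2<\alpha$, so its circumcenter satisfies (19).

All double integrals are therefore regular.

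**The pole.** Put $c(\lambda;\mu,\nu)=b_\lambda a_\mu a_\nu\,p^*_\lambda\cdot N''(0)[p_\mu,p_\nu]$. The terms of (5) given by $\widehat{S^\infty}$ and $\widehat{\psi^\infty}$ add up to
$$
\sum_{\lambda,\mu,\nu}\omega_\mu\omega_\nu\,\frac{\xi\,c(\lambda;\mu,\nu)-\xi_1\,c(\mu;\lambda,\nu)-\xi_2\,c(\nu;\lambda,\mu)}{\lambda^2-\xi^2}.
$$
Only $\lambda=\kappa$ with $\mu\ne\nu$ is singular at $\theta_*$. Adding those two terms gives
$$
\Gamma(\theta)=-\frac{2|\omega_\kappa|^2\,\bar\kappa\cos(\theta/2)}{\bar\kappa^2+2\cos\theta}\,\big[c(\kappa;\kappa,\bar\kappa)-c(\bar\kappa;\kappa,\kappa)\big]+\text{regular}. \tag{20}
$$

Since $\kappa^2$ is not real, neither $p_\kappa$ nor $p^*_\kappa$ is a multiple of a real vector. So $p^*_\kappa\cdot(-1,1)\neq0$, and we may take $p_\kappa=(\zeta,1)$ with $\operatorname{Im}\zeta\ne0$. By Lemma 1, the moduli of the two terms in the bracket are the same nonzero multiple of
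$$
|q''(0)[p_\kappa,p_{\bar\kappa}]|=2|u_*+2v_*\operatorname{Re}\zeta|
\qquad\text{and}\qquad
|q''(0)[p_\kappa,p_\kappa]|=2|u_*+2v_*\zeta| .
$$
The second is strictly larger. So (20) has a pole at $\theta_*$, and $\Gamma\not\equiv0$. This completes the proof of Theorem 3. ∎

## 6 Spots near the saddle-node line

This section proves Theorem 2. The spot is built near the point $F=\sigma^2/16$ where the Turing and saddle-node lines meet.

The limiting equation there has fourth order. Nondegeneracy for it is known when its linear part factors into real second-order operators [10, 11]. The case $\sigma=2$, $k>0$ lies outside that range and needs the next lemma. Put $\Lambda_s(\rho)=1+(1-s)\rho+s\rho^2$.

**Lemma 3.** *For some $s\in(1,2)$, the equation $\Lambda_s(-\Delta)Q=Q^2$ has a nonzero radial solution in $H^2(\mathbb R^2)$ such that the kernel of $\Lambda_s(-\Delta)-2Q$ is spanned by $\partial_1Q$ and $\partial_2Q$.*

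*Proof.* Write $Q=\int e^{i\xi\cdot x}\tilde Q\,d\xi$, so that the equation is $\Lambda_s\tilde Q=\tilde Q*\tilde Q$. For $0\le s\le2$ we have $\Lambda_s\ge(1+\rho)/2$. The inverse $\Lambda_s(-\Delta)^{-1}$ is norm continuous in $s$ on $H^2$, and analytic for $s>0$. Let $\mathcal Z\subset[0,2]\times H^2$ be the set of nonzero radial solutions with $\tilde Q\ge0$.

*Positivity persists.* On $\mathcal Z$, the set where $\tilde Q>0$ is open, symmetric and closed under addition, so it is the whole plane. Along any sequence of radial solutions converging to a point of $\mathcal Z$, the transforms converge locally uniformly. Their negative parts are thus supported in $|\xi|>R$ with $R\to\infty$. Then $\Lambda_s\tilde Q_-\le2\tilde Q_+*\tilde Q_-$ gives $\|\tilde Q_-\|_1\le CR^{-2}\|\tilde Q_-\|_1$, so $\tilde Q_-=0$. Hence $\mathcal Z$ is open in the set of radial solutions.

*$\mathcal Z$ is compact.* Testing the equation against $e^{-|x|^2}$ and using Cauchy-Schwarz gives $\int Q^2e^{-|x|^2}\le C$. The Fourier transform of $Q^2e^{-|x|^2}$ is therefore bounded. By positivity, $\Lambda_s\tilde Q$ has uniformly bounded integral over unit discs.

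Let $b=\int\tilde Q=\|Q\|_\infty$. Since $\int\Lambda_s\tilde Q=b^2$, splitting at $|\xi|=b$ gives $b\le C\log(2+b)+C$. So $b$ and $\int|\xi|^2\tilde Q$ are bounded. The decay of the Bessel function $\mathrm J_1$ then gives $|Q'(r)|\le C(1+r)^{-1/2}$.

It follows that $Q\to0$ at infinity uniformly on $\mathcal Z$. Otherwise there would be $c\in(0,1)$ and $r_n\to\infty$ with $|Q_n(r_n)|=c$. Translates of $Q_n$ would converge locally to a constant solution $\pm c$, but the only constant solutions are $0$ and $1$.

The inequality $\|Q\|_2\le C\|Q^2\|_2$ now bounds $\|Q\|_2$ from above and $\|Q\|_\infty$ from below. Every sequence in $\mathcal Z$ has a uniformly convergent subsequence. Along it $Q^2$ converges in $L^2$, so $Q$ converges in $H^2$.

*Odd modes.* Let $(s,Q)\in\mathcal Z$. A real odd kernel element has transform $iy\tilde Q$, with $y$ real, odd and continuous. Expanding the square gives
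$$
\iint\big[y(\xi)+y(\xi')-y(\xi+\xi')\big]^2\tilde Q(\xi)\tilde Q(\xi')\tilde Q(\xi+\xi')
=3\int y\tilde Q\,\big[\Lambda_sy\tilde Q-2\tilde Q*(y\tilde Q)\big]=0 .
$$
So $y$ is linear, and the odd kernel consists of the translation modes.

*Even modes.* Call a point of $\mathcal Z$ *good* if it has no even kernel. At $s=0$ every nonzero solution is positive. The positive radial solution of $-\Delta Q+Q=Q^2$ is unique, and its kernel consists of translations [12, 13]. It maximizes $\int Q^3$ at fixed $H^1$ norm. Replacing $\tilde Q$ by $|\tilde Q|$ gives another maximizer, so $\tilde Q\ge0$. Thus $\mathcal Z$ has exactly one point with $s=0$. By the implicit function theorem it is the end of a single arc of good points.

Near a point with $0<s<2$, Lyapunov-Schmidt reduction presents $\mathcal Z$ as a finite-dimensional analytic set. The points that are not good are the zeros of an analytic determinant. An irreducible component of the complexified set on which this determinant is not identically zero is a curve, by the implicit function theorem. Locally, the real points of such a curve form either a single point or two half-branches. This is the local structure used in analytic global bifurcation theory [14, 15].

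Suppose no good point had $s>1$. The closure of the good set would then be a finite graph with exactly one vertex of odd degree, the one at $s=0$. No such graph exists. Since good points continue in $s$, there is one with $1<s<2$. ∎

*Proof of Theorem 2.* Fix $s$ and $Q$ from Lemma 3. Blue states can be parametrized by $F$ and $y>0$ through
$$
v_*^2=F(1+y),\qquad K=\frac{\sqrt{F(1+y)}}{2+y}.
$$
For small $\eta>0$, solve
$$
KFy=\frac\sigma s\eta^4,\qquad F(2+y)-\sigma K=\frac\sigma s(1-s)\eta^2 .
$$
The implicit function theorem applies at $y=0$, $F_0=\sigma^2/16$, $K_0=\sigma/8$, where the Jacobian is triangular and invertible.

Since $\sigma\le2$ and $s>1$, the second equation gives $k=K-F>0$. Also $\tau:=v_*^2-k$ tends to $\tau_0=\sigma(\sigma-1)/8>0$, and $(1-s)^2<4s$. So (H) holds.

Put $w=\eta^4W(\eta x)$ and $q_\eta(W)=\eta^{-8}q(\eta^4W)$. Write eigenvalues as $\eta^4\lambda$. The steady equation and the eigenvalue problem become
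$$
W=\mathcal M_\eta(0,-\Delta)\,q_\eta(W),\qquad\phi=\mathcal M_\eta(\lambda,-\Delta)\big[q_\eta'(W)\phi\big], \tag{21}
$$
where
$$
\mathcal M_\eta(\lambda,\rho)=\frac{\big(-K-\eta^2\rho-\eta^4\lambda,\ \ F+\sigma\eta^2\rho+\eta^4\lambda\big)^T}{\eta^4\lambda^2+\big(\tau+(\sigma+1)\eta^2\rho\big)\lambda+\frac\sigma s\Lambda_s(\rho)} .
$$

For small $\eta$ the denominator has positive discriminant, because $(\sigma+1)^2\ge4\sigma$. Its two real roots satisfy $\lambda_1\le-c(1+\rho)$ and $\eta^4\lambda_2\le-c(1+\eta^2\rho)$. Hence $|\mathcal M_\eta|\le C/(1+\rho+|\lambda|)$ for $\rho\ge0$ and $\operatorname{Re}\lambda\ge-c/2$. On that set, therefore,
$$
\mathcal M_\eta\to\frac{\mathbf r}{\tau_0\lambda+\frac\sigma s\Lambda_s(\rho)}\quad\text{uniformly},\qquad\mathbf r=(-K_0,F_0)^T .
$$

In the limit $u_*=1/2$ and $v_*=\sqrt{F_0}$, so $q_0(\mathbf r)=-F_0^2/2$. The limiting steady equation is thus solved by
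$$
W_0=-\frac{2\sigma}{sF_0^2}\,Q\,\mathbf r .
$$
By Lemma 3, its linearization is invertible on radial $H^2$ functions. The implicit function theorem gives a spot for every small $\eta$.

The second equation in (21) involves a holomorphic family of compact operators on $L^2$. This family converges in norm, uniformly in $\lambda$, and tends uniformly to zero as $|\lambda|\to\infty$. The limiting eigenvalues are those of the self-adjoint operator
$$
-\frac\sigma{s\tau_0}\big(\Lambda_s(-\Delta)-2Q\big).
$$
The only one on the imaginary axis is $0$, with multiplicity two.

For small $\eta$ there is consequently no imaginary eigenvalue outside a small disc around $0$. By the operator form of Rouché's theorem [16], the total multiplicity inside the disc remains two, and the translation modes account for it. Generalized eigenfunctions decay exponentially, so the count is the same in $C_0$. The spot is hyperbolic.

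Hyperbolic spots persist under small changes of $(F,k)$, by the implicit function theorem in the radial class. This gives the open set. The spot has amplitude $O(\eta^4)$, so the waves built from it have $u,v>0$. ∎

## 7 Similarity to Other Systems

Binding by oscillating tails was described by Schenk, Schütz, Bode and Purwins [17]. Ei, Mimura and Nagayama [5] and Zelik and Mielke [6] gave rigorous reductions of distant spots to ordinary differential equations. Section 4 follows their general approach, with a Lyapunov-Perron argument as in [8]. It goes further by solving the pair problem exactly and isolating the three-body term.

Nishiura and Xie [18] study traveling and rotating rings in reduced equations for a three-component system. Their motion comes from a drift bifurcation of the individual spot. The spots here have no tendency to move on their own. The closest physical mechanism I know is that of Wu, Mao, VanSaders and Jaeger [19], who observed three identical acoustically levitated spheres set in motion by nonreciprocal multibody forces.

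Two ingredients of Lemma 3 have precedents elsewhere. Positivity of the Fourier transform is a familiar tool for solitary waves [20]. The three-variable identity is of the kind used for the spectral gap of Kac's walk [21].

Munafo suggested that other reaction-diffusion models might have similar moving patterns. Sections 2 to 5 use only a linearly stable background, nonreal eigenvalues of $D^{-1}J$, and a nonlinearity equal to $uv^2$ times a fixed nonzero vector, with $v_*\ne0$. Theorems 1 and 3 therefore hold, with (H) replaced by these spectral conditions, for the Brusselator, Schnakenberg and Selkov models as well.

## 8 Discussion

For well-separated spots, these results confirm Munafo's account of cohesion: by (11) and (14), the halos fix the distances. They also explain the motion. Formula (6) shows that the cluster moves as though one force were applied at the obtuse vertex, along its bisector. A symmetric cluster goes straight. A cluster whose centroid lies off the bisector turns.

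Two limits should be stated plainly. First, the stability result is conditional on one stable spot. The spots of Theorem 2 are unstable, since $\langle Q,(\Lambda_s(-\Delta)-2Q)Q\rangle=-\int Q^3<0$, so that theorem asserts existence only. Munafo reports a stable single spot at $(F,k)=(0.06,0.0609)$, but his evidence is numerical. Theorem 1 reduces the existence of infinitely many stable moving patterns at that point to the existence and linear stability of that one radial solution. This is a question about ordinary differential equations, and the methods of [3, 4] may be able to settle it.

Second, the spots must be far apart. The compact clusters pictured in [1], and the U-shaped pattern, are not covered.
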